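\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{split}}
\newtheorem*{thmB}{Theorem \ref{asf}}
\newtheorem*{thmC}{Theorem \ref{list}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Ff}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\uq}{u_\epsilon(\mathfrak{sl}_2)}
\DeclareMathOperator{\Rep}{Rep}
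\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vect}{Vect}

\begin{document}
\title[Almost square-free modular categories]{Almost square-free modular categories without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite tensor category; modular category; Frobenius-Perron dimension; small quantum group}
\subjclass[2020]{18M15; 18M20; 16T05}

\begin{abstract}
We study modular categories that are not assumed to be semisimple. We show that if a prime $p$ divides the Frobenius-Perron dimension of an integral modular category exactly once, then the category has a pointed fusion category of dimension $p$ as a Deligne factor. Hence a modular category of dimension $dq^n$, with $q$ an odd prime and $d$ square-free and prime to $q$, is the product of a pointed fusion category and a modular category of dimension $q^n$. For $n\le 3$ we obtain the complete list. In particular, the representation categories of small quantum $\mathfrak{sl}_2$ are the only non-semisimple modular categories of dimension $q^3$.
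\end{abstract}

\maketitle

\section{Introduction}

A natural number is \emph{almost square-free} (ASF) if it has the form $dq^n$, with $q$ prime and $d$ square-free and prime to $q$. Dong and Natale \cite{DN} studied modular fusion categories of ASF Frobenius-Perron dimension. For odd $q$ they proved that such a category is integral and nilpotent. It is therefore the product of a pointed category of dimension $d$ and a category of dimension $q^n$. They also showed that it is pointed when $n=4$.

\medbreak
We work over $\Cc$. In this paper a \emph{modular category} is a finite ribbon tensor category with trivial M\"uger center. It need not be semisimple. The basic non-semisimple example is $\Rep\uq$, where $\uq$ is the small quantum group at a root of unity $\epsilon$ of odd prime order $q$. This category has dimension $q^3$. It has no nontrivial gradings, and its simple objects have dimensions $1,2,\dots,q$. So nilpotency fails without semisimplicity. So does the divisibility of $\FPdim\C$ by the dimensions of simple objects, on which the semisimple theory rests.

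\medbreak
For fusion categories, further decomposition theorems and results in ASF dimension are due to Burciu \cite{Bu} and to Burciu and Dong \cite{BD}. A structure theory of non-semisimple modular categories was proposed in \cite{CKWZ}. Several recent theorems show that certain dimensions force semisimplicity. This holds for Hopf algebras of dimension $pq$ \cite{ZLY}, for finite tensor categories of dimension $p$ \cite{EGNO2} or $pq$ \cite{EN}, and for quasitriangular Hopf algebras of square-free dimension \cite{BYZ}.

Our first main result has no restriction on the rest of the dimension, and so it also applies where non-semisimple examples exist.

\begin{thmA}
Let $\C$ be an integral modular category and let $p$ be a prime that divides $\FPdim\C$ exactly once. Then $\C\cong\B\boxtimes\D$, where $\B$ is a pointed modular fusion category of dimension $p$ and $\D$ is modular.
\end{thmA}

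As a consequence, the decomposition of \cite{DN} survives even though nilpotency does not.

\begin{thmB}
Let $\C$ be a modular category of ASF dimension $dq^n$. If $q$ is odd, then $\C$ is integral. If $\C$ is integral, then $\C\cong\B\boxtimes\D$, where $\B$ is a pointed modular fusion category of dimension $d$ and $\D$ is a modular category of dimension $q^n$.
\end{thmB}

Our second main result gives the complete list up to the first exponent at which non-semisimple categories appear.

\begin{thmC}
Let $\C$ be a modular category of ASF dimension $dq^n$, with $q$ odd and $n\le3$. Then one of the following holds:

(1) $\C$ is a pointed fusion category.

(2) $n=3$ and $\C\cong\B\boxtimes\Rep\uq$ as braided categories, where $\B$ is a pointed modular fusion category of dimension $d$ and $\epsilon$ is a primitive $q$th root of unity.
\end{thmC}

Thus small quantum $\mathfrak{sl}_2$ is characterized among non-semisimple modular categories by its dimension alone. No fiber functor and no information on fusion rules is assumed. We do not treat primes that divide the dimension exactly twice. In particular, we do not decide whether every finite tensor category of square-free dimension is semisimple.

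\medbreak
The proofs study the distribution of the twists, weighted by the regular object, together with congruences between characters of the Grothendieck ring. The model is Brauer's theory of blocks of defect one \cite{Br}. We need versions of several tools that are classical for fusion categories: Galois symmetry and the congruence property \cite{CG,NS}, Cauchy's theorem \cite{KSZ,BNRW}, and Ostrik's theorem on formal codegrees \cite{O1}. The cited proofs use semisimplicity, so we prove what we need. The congruence between the trace of a cyclic rotation and a multiplicity is taken from \cite{KSZ}. The use of the lantern relation follows the proof of Vafa's theorem \cite{E}. The Jordan decomposition of the modular action appears, for quantum $\mathfrak{sl}_2$, in \cite{FGST}.

\medbreak
Section \ref{prel} collects preliminaries, and Section \ref{arith} develops the arithmetic tools. Theorems \ref{split} and \ref{asf} are proved in Section \ref{factors}. Theorem \ref{list} is proved in Section \ref{small}.

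\section{Preliminaries}\label{prel}

Our general reference is \cite{EGNO}. Throughout, $\C$ is a modular category with twist $\theta$.

\subsection{Dimensions and centralizers}\label{general}
We write $d_X=\FPdim X$, and $\dim X$ for the categorical dimension. The projective cover of a simple object $Y$ is $P_Y$. Sums over $Y$ or $Z$ run over isomorphism classes of simple objects. We put
$$D=\FPdim\C=\sum_Yd_Yd_{P_Y},$$
and we call $\C$ \emph{integral} if all $d_X$ are integers.

Tensor subcategories are full and closed under subquotients. The dimension of a tensor subcategory divides that of the ambient category \cite[Section 7.17]{EGNO}. If $\D'$ is the M\"uger centralizer of $\D\subseteq\C$, then $\FPdim\D\,\FPdim\D'=D$ \cite{Sh}. If moreover $\D\cap\D'=\vect$, then $\D$ and $\D'$ are modular and $\C\cong\D\boxtimes\D'$ \cite{LW}.

The category $\C$ is unimodular and pivotal. So $P_Y^*\cong P_{Y^*}$, the socle of $P_Y$ is $Y$, and the Cartan matrix is symmetric; see \cite{GR}. In particular $d_{P_Y}\ge2d_Y$ unless $Y$ is projective. If $\C$ is not semisimple, then $\dim Q=0$ for every projective $Q$.

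The twist acts on a simple object $Y$ by a root of unity $\theta_Y$ \cite{E}. Let $N$ be the least common multiple of the orders of the $\theta_Y$. A subscript $p$, respectively $p'$, denotes the $p$-part, respectively the prime-to-$p$ part, of an integer or of an element of finite order.

\subsection{Characters of the Grothendieck ring}\label{chars}
Let $K$ be the Grothendieck ring of $\C$, and let $I\subseteq K$ be the ideal spanned by the classes of projective objects. Put $A=K\otimes\Cc$ and $V=I\otimes\Cc$. Each character $\lambda:A\to\Cc$ corresponds to a primitive idempotent $e_\lambda$, and we let $A_0$ be the span of these idempotents. The Frobenius-Perron character is denoted by $\delta$. We have $|\lambda(X)|\le d_X$ for all $\lambda$ and $X$.

Encircling by a loop coloured by $X$ defines an algebra map $\chi:A\to\End(\id_\C)$. Let $\lambda_Y(u)$ be the scalar by which $\chi(u)$ acts on a simple object $Y$. Both $\lambda_Y$ and $\theta_Y$ depend only on the block of $Y$, and $\lambda_\one=\dim$. The symmetry of the Hopf link gives, for simple $X$ and $Y$,
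\begin{equation}\label{hopf}
\lambda_Y(X)\dim Y=\lambda_X(Y)\dim X.
\end{equation}

For a character $\lambda$ put
$$R_\lambda=\sum_Y\lambda(Y^*)P_Y=\sum_Y\lambda(P_Y^*)Y\in V,\qquad f_\lambda=\lambda(R_\lambda).$$
Then $|f_\lambda|\le D$. Call $\lambda$ \emph{regular} if $\lambda(I)\ne0$. We use the following facts from \cite{GR,EGNO2}; see also \cite[Section 3]{EN}. The regular characters are exactly the $\lambda_Y$ with $Y$ simple and projective, and no other simple object has the same character as such a $Y$. If $\lambda$ is regular, then $Ae_\lambda=\Cc e_\lambda$, $f_\lambda\neq0$ and $e_\lambda=R_\lambda/f_\lambda$.

The character $\delta$ is regular, and $f_\delta=D$. We write $\St$ for the corresponding simple projective object, and $R=R_\delta$. All coordinates of $R$ in the basis of simple objects are positive.

\subsection{Operators attached to the torus}\label{torus}
Let $\T$ be the dual of the finite-dimensional state space of the torus in the TQFT associated with $\C$ in \cite{DGGPR}. We recall what we need from \cite[Section 4]{DGGPR} and \cite{DGGPR2}.

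The state space is spanned by ribbon graphs with a projective edge in a fixed solid torus. Move that edge across a meridian disc and apply skein relations. This reduces the graph to the core, coloured by a projective object $Q$ and carrying one coupon $h\in\End(Q)$. So the elements of $\T$ are functions $\tau(Q,h)$ that are linear in $h$ and satisfy $\tau(Q,fg)=\tau(Q',gf)$. Tensoring with $Q$ splits exact sequences. Hence $\tau(W\otimes Q,g\otimes h)$ and $\tau(Q\otimes W,h\otimes g)$ are additive along $g$-stable filtrations of $W$. We refer to this as \emph{additivity}. In particular these values vanish if $g$ is nilpotent.

A second solid torus, whose core is coloured by any object $W$ and carries a coupon $g$, defines an element $[W,g]\in\T$. Gluing meridian to meridian produces $S^2\times S^1$, and $[W,g](Q,h)$ is the trace of $f\mapsto gfh$ on $\Hom(Q,W)$. Therefore $W\mapsto[W,\id]$ embeds $A$ in $\T$, and
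$$[W,g]=\sum_Z\Tr\big(g\mid\Hom(P_Z,W)\big)\,Z.$$

Let $c=(a,b)$, with $a$ and $b$ coprime, be the class of $a$ longitudes plus $b$ meridians. A curve of class $c$ in the thickened torus, framed by the surface and coloured by $X$, gives an operator $L_c(X)$ on $\T$. For $L=L_{(1,0)}$ and $M=L_{(0,1)}$ we have
$$(L(X)\tau)(Q,h)=\tau(X^*\otimes Q,\id\otimes h),\qquad (M(X)\tau)(Q,h)=\tau(Q,\chi(X)h).$$
The mapping class group $\SL_2(\Zz)$ acts projectively on $\T$, and $\gamma L_c\gamma^{-1}=L_{\gamma c}$. So each $L_c$ extends to an algebra map $A\to\End(\T)$, with $L_{-c}(u)=L_c(u^*)$. On $A$, the operator $L(u)$ is multiplication by $u$, and $M(u)Y=\lambda_Y(u)Y$.

A Dehn twist about the meridian acts by $(\bx\tau)(Q,h)=\tau(Q,\theta h)$. We orient the meridian so that this twist sends $(a,b)$ to $(a,a+b)$. Let $\bw$ represent the rotation $(a,b)\mapsto(-b,a)$, and put $\by=\bw^{-1}\bx\bw$. Then $\by$ represents $(a,b)\mapsto(a-b,b)$, and $\bw$ is proportional to $\bx\by\bx$. The square of the rotation extends to the solid torus and reverses its core. So $\bw^2$ acts on $A$ as a scalar multiple of $u\mapsto u^*$.

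Finally, let $a\ge1$ and let $Y$ be simple. Let $\beta$ be the automorphism of $X^{\otimes a}\otimes Y$ given by the framed braid that rotates the $a$ strands $X$ about the strand $Y$ through the angle $2\pi/a$. Put $k=\gcd(a,b)$. The closure of $\beta^b$ consists of the core and $k$ parallel torus knots, so
\begin{equation}\label{cable}
L_{(a/k,b/k)}(X)^k\,Y=[X^{\otimes a}\otimes Y,\beta^b],\qquad \beta^a=\theta_Y^{-1}\theta_{X^{\otimes a}\otimes Y}.
\end{equation}
In particular every $L_c(u)$ preserves $A$. The eigenvalues of $\beta$ on $\Hom(P_Z,X^{\otimes a}\otimes Y)$ are $a$th roots of $\theta_Z/\theta_Y$.

\section{Arithmetic properties of the twists}\label{arith}

\begin{lemma}\label{higman}
The subspace $V$ is stable under $\bx$ and $\by$, and $A$ acts semisimply on it. Every character of $A$ has the form $\lambda_Y$, and $\theta_Y$ depends only on $\lambda_Y$.
\end{lemma}

\begin{proof}
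Let $Q$ be projective and $\tau\in\T$. Apply additivity to an $h$-stable composition series of a projective object $Q'$. It shows that $\tau(Q^*\otimes Q',\id\otimes h)$ depends only on the values of $\tau$ on identity maps. Hence $L(Q)\tau=Qu$, where $u=\sum_Z\tau(P_Z,\id)Z$.

Take $\tau=\by\one$. Since $\by$ commutes with $L(Q)$, we get $\by=L(u)$ on $V$. So $V$ is stable under $\by$. It is stable under $\bx$ because $\bx P_Y=\theta_YP_Y$. Conjugation by $\bw$ gives $\bx=M(u)$ on $V$, that is, $\theta_Y=\lambda_Y(u)$. It also shows that $L(A)$ is diagonalizable on $V$, because $M(A)$ is. Finally $M(e_\lambda)$ is conjugate to $L(e_\lambda)\ne0$, so the idempotent $\chi(e_\lambda)$ is nonzero on some simple object.
\end{proof}

We may therefore write $\theta_\lambda$. Put
$$t=\sum_\lambda\theta_\lambda e_\lambda,\qquad x=M(t),\qquad y=L(t),$$
so that $x^N=y^N=1$. Let $\A$ be the algebra generated by $L(A_0)$ and $M(A_0)$.

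\begin{lemma}\label{jordan}
Conjugation by $\bx$ and $\by$ agrees on $\A$ with conjugation by $x$ and $y$, respectively. Moreover $\bx=x$ and $\by=y$ on $V$.
\end{lemma}

\begin{proof}
The Jordan decomposition of the twist is $\theta=\chi(t)\exp(n)$, with $n\in\End(\id_\C)$ nilpotent. So $\bx=x\exp(\nu)$, where $(\nu\tau)(Q,h)=\tau(Q,nh)$. The operator $\nu$ vanishes on $A$ and commutes with $M(A)$. It suffices to show that $\nu$ commutes with $L(A_0)$. The statements about $\by$ then follow by conjugating with $\bw$.

Fix $\tau$, a pair $(Q,h)$ and objects $X,Y$. Let $E$ be the centralizer of $\tilde h=\id\otimes\id\otimes h$ in $\End(X\otimes Y\otimes Q)$. For $g\in E^\times$ with unipotent part $g_u$, put
$$\ell(g)=\tau\big(X\otimes Y\otimes Q,\log(g_u)\tilde h\big).$$
The map $g\mapsto\log g_u\in E/[E,E]$ is a homomorphism, because it is the projection onto the unipotent part of the abelianization of the algebraic group $E^\times$. Hence $\ell$ is a homomorphism. Apply it to the lantern relation
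$$\theta_{X\otimes Y\otimes Q}\,(\theta_X\otimes\theta_Y\otimes\theta_Q)=\theta_{X\otimes Y}\,\theta_{X\otimes Q}\,\theta_{Y\otimes Q},$$
in which $\theta_{X\otimes Q}$ is transported by the braiding of $X$ and $Y$. By additivity, $\ell$ vanishes on $\theta_X$, $\theta_Y$ and $\theta_{X\otimes Y}$. The remaining four terms say that $[[\nu,L(X^*)],L(Y^*)]=0$.

So $[[\nu,e],e]=0$ for every idempotent $e\in L(A)$. Multiplying by $e$ on either side gives $e\nu=e\nu e=\nu e$.
\end{proof}

From now on all operators are restricted to $A$ and written in the basis of simple objects. Put $w=xyx$. For $u\in A_0$, Lemma \ref{jordan} gives
\begin{equation}\label{conj}
\begin{gathered}
xL_{(a,b)}(u)x^{-1}=L_{(a,a+b)}(u),\qquad yL_{(a,b)}(u)y^{-1}=L_{(a-b,b)}(u),\\
wL(u)w^{-1}=M(u),\qquad wM(u)w^{-1}=L(u^*).
\end{gathered}
\end{equation}

For $a$ prime to $bN$, define an algebra map $\Psi_{a,b}:A\to\End(A)$ by
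$$\Psi_{a,b}(u)=x^{-b/a}L_{(a,b)}(u)\,x^{b/a},$$
with exponents read modulo $N$. Let $a\geq1$. By \eqref{cable}, the $(Z,Y)$ entry of $\Psi_{a,b}(X)$ is a sum of $a$th roots of unity, and the number of terms is $[X^{\otimes a}\otimes Y:Z]$. So if $a$ is a power of a prime $p$, and $\mathfrak p$ is any prime of $\overline\Qq$ above $p$, then
\begin{equation}\label{frob}
\Psi_{a,b}(u)\equiv L(u^a)\pmod{\mathfrak p},\qquad u\in K.
\end{equation}
Also, decomposing $X^{\otimes a}$ according to the eigenvalues of $\chi(t)^{-1/a}\beta$ gives
\begin{equation}\label{summands}
\Psi_{a,1}(X)\one=\sum_{\xi^a=1}\xi X_\xi,\qquad X^{\otimes a}=\bigoplus_{\xi^a=1}X_\xi.
\end{equation}

Let $\sigma_a$ be the automorphism of the $N$th cyclotomic field that raises the $N$th roots of unity to the power $a$.

\begin{proposition}\label{galois}
(i) Every character $\lambda$ maps $K$ into the $N$th cyclotomic field, and $\Psi_{a,b}(e_{\sigma_a\lambda})=L(e_\lambda)$. Moreover $\lambda(X^*)=\overline{\lambda(X)}$.

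(ii) The action of $\SL_2(\Zz)$ on $\A$ factors through $\SL_2(\Zz/N)$. For every prime $p$ we have $x_py_px_p=y_px_py_p$.

(iii) For $a$ prime to $N$ there is $h_a\in\langle x,y\rangle$ such that
$$h_aL(e_{\sigma_a\lambda})h_a^{-1}=L(e_\lambda),\qquad h_aM(e_\lambda)h_a^{-1}=M(e_{\sigma_a\lambda}).$$
The number $\theta_{\sigma_a\lambda}\theta_\lambda^{-a^2}$ does not depend on $\lambda$.
\end{proposition}

\begin{proof}
(i) By \eqref{conj} we may add multiples of $aN$ to $b$, so assume $b\ne0$. Let $F$ be a Galois number field containing the $bN$th roots of unity and the values of all characters on $K$. Let $\sigma$ be any automorphism of $F$ that raises these roots of unity to the power $a$. By Chebotarev's theorem, infinitely many primes $\mathfrak l$ of $F$ have Frobenius element $\sigma$. Their residue characteristics $l$ satisfy $l\equiv a\pmod{bN}$.

Let $u\in A_0\cap K$. By \eqref{conj} and \eqref{frob}, for large $l$,
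$$\Psi_{a,b}(u)=\Psi_{l,b}(u)\equiv L(u^l)\equiv\sum_\lambda\sigma(\lambda(u))L(e_\lambda)\pmod{\mathfrak l}.$$
The outer terms do not depend on $\mathfrak l$, so they are equal. Such elements $u$ span $A_0$, whence $\Psi_{a,b}(e_{\sigma\lambda})=L(e_\lambda)$. For $b=1$ this shows that $\sigma\lambda$ depends only on $a$ modulo $N$, which is the first assertion. The case $(a,b)=(-1,0)$ gives the last one.

(ii) If $\gamma\equiv1\pmod N$, then $\gamma$ fixes $L(A_0)$ pointwise by (i). Such elements form a normal subgroup, so they also fix $M(A_0)$.

The images of $x_p$ and $y_{p'}$ in $\SL_2(\Zz/N)$ commute. So their commutator is central in $\A$. Its order then divides both $N_p$ and $N_{p'}$, so it is trivial. Likewise $y_p$ commutes with $x_{p'}$. The relation $wy_pw^{-1}=x_p$ now reduces to the braid relation.

(iii) Let $h_a$ be a word in $x,y$ representing $\mathrm{diag}(a,a^{-1})\in\SL_2(\Zz/N)$. The first formula follows from (i). The second follows because the rotation conjugates this matrix to its inverse.

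The elements $h_ayh_a^{-1}$ and $y^{a^2}$ represent the same matrix. So $L(z)$ is central in $\A$, where $z=\sum_\lambda\theta_{\sigma_a\lambda}\theta_\lambda^{-a^2}e_\lambda$. Thus $L(z)=wL(z)w^{-1}=M(z)$. Applying both sides to $\one$ shows that $z$ is a scalar.
\end{proof}

For each prime $p$ we fix an embedding $\overline\Qq\to\overline\Qq_p$, with prime $\mathfrak p$ and valuation $v$, $v(p)=1$. Idempotents of $K\otimes\Zz_p$ have algebraic coordinates, so we may regard them as elements of $A$.

\begin{lemma}\label{block}
If $e\in K\otimes\Zz_p$ is an idempotent, then $L(e)$ commutes with $x_p$.
\end{lemma}

\begin{proof}
Choose an object $X$ with $X\equiv e\pmod p$. Then $X^{p^j}$ tends to $e$ $p$-adically. Let $Y,Z$ be simple objects whose twists have different $p$-parts, and consider $\beta$ acting on $\Hom(P_Z,X^{\otimes p^j}\otimes Y)$. Its eigenvalues are roots of unity of order divisible by $p^{j+1}$.

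By \eqref{cable}, the traces of the powers of $\beta$ lie in the field generated by the entries of $\bx$, $\by$ and $L(X)$, in a basis of $\T$ extending that of $A$. This field is finitely generated, so its algebraic elements form a number field $F$, which does not depend on $j$. The characteristic polynomial of $\beta$ has coefficients in $F$. The degree of each of its irreducible factors has valuation at least $j-v([F:\Qq])$. Hence $[X^{\otimes p^j}\otimes Y:Z]$ tends to $0$, and the $(Z,Y)$ entry of $L(e)$ vanishes.
\end{proof}

\begin{lemma}\label{cauchy}
Let $\C$ be integral. The following are equivalent:
(a) $p\nmid D$; (b) $e_\delta\in K\otimes\Zz_p$; (c) $p\nmid N$.
\end{lemma}

\begin{proof}
Since $e_\delta=R/D$, (a) implies (b). If (b) holds, then $R$ is an eigenvector of the diagonal matrix $x_p$ by Lemma \ref{block}. No coordinate of $R$ vanishes and $\theta_\one=1$, so $x_p=1$.

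Assume (c), and choose a power $a>1$ of $p$ with $a\equiv1\pmod N$. Then $\Psi_{a,1}(R)=L(R)$. Let $g$ be the greatest common divisor of the $d_{P_Y}$, so that $R/g$ is a primitive vector of $K$. By \eqref{frob}, $R/g\equiv(D/g)^{a-1}R/g\pmod p$. Hence $v(D)=v(g)$.

Now apply $\delta$ to \eqref{summands}, with $X$ a projective object of class $R$. All $X_\xi$ are projective, so
$$v(D-D^a)=v\Big(\sum_\xi(\xi-1)d_{X_\xi}\Big)>v(g)=v(D).$$
This is impossible if $p$ divides $D$.
\end{proof}

\begin{lemma}\label{dnumber}
If $\lambda$ is regular, then $\sigma_a(f_\lambda)/f_\lambda$ is an algebraic unit.
\end{lemma}

\begin{proof}
Take $a\ge1$, and put $\mu=\sigma_a\lambda$ and $\psi(u)=\Psi_{a,1}(u)\one$. Let $\overline\Zz$ be the ring of algebraic integers. By \eqref{summands}, $\psi$ preserves $K\otimes\overline\Zz$ and $I\otimes\overline\Zz$. By Proposition \ref{galois}, $\psi(e_\mu)=e_\lambda$ and $e_\lambda\psi(u)=\psi(e_\mu u)=\mu(u)e_\lambda$. So $\lambda\circ\psi=\mu$.

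Let $g_\lambda$ generate the ideal $\lambda(I)\overline\Zz$. The last identity shows that $g_\lambda$ divides $g_\mu$. The coordinates of $R_\lambda$ generate $\lambda(I)\overline\Zz$. So $ze_\lambda\in K\otimes\overline\Zz$ if and only if $f_\lambda/g_\lambda$ divides $z$. Applying $\psi$ to $(f_\mu/g_\mu)e_\mu$, we find that $f_\lambda/g_\lambda$ divides $f_\mu/g_\mu$. Thus $f_\lambda$ divides its Galois conjugate $f_\mu$, and the quotient has norm $1$.
\end{proof}

\section{Pointed factors of a modular category}\label{factors}

The first lemma extends a result of \cite[Section 3]{DN}.

\begin{lemma}\label{integral}
If $D$ is an integer not divisible by $4$, then $\C$ is integral.
\end{lemma}

\begin{proof}
For every $a$ we have $\sum_Y\sigma_a(d_Y)\sigma_a(d_{P_Y})=D$. Each term is real, with absolute value at most $d_Yd_{P_Y}$. So $\sigma_a(d_Y)=\pm d_Y$ and $\sigma_a(d_{P_Y})=\pm d_{P_Y}$, with the same sign. These signs are constant on blocks and multiplicative in tensor products. They define a faithful grading of $\C$ by an elementary abelian $2$-group, whose neutral component $\C_{int}$ is the largest integral tensor subcategory.

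Suppose that $\C_{int}\ne\C$. Then the group has order $2$, $\FPdim\C_{int}$ is odd, and $\FPdim\C_{int}'=2$. So the simple objects of $\C'_{int}$ are invertible, and $\C_{int}'\subseteq\C_{int}$. Then $2$ divides $\FPdim\C_{int}$, a contradiction.
\end{proof}

Let $\C$ be integral and let $p$ be a prime. Let $B$ be the set of characters that are congruent to $\delta$ modulo $\mathfrak p$ on $K$. Then $e_B=\sum_{\lambda\in B}e_\lambda$ is a primitive idempotent of $K\otimes\Zz_p$. Put $U=Ae_B$, and normalize the twists by
$$\vartheta_\lambda=(\theta_\lambda/\theta_\delta)_p,\qquad \vartheta_Y=\vartheta_{\lambda_Y},\qquad \bar x=(x/\theta_\delta)_p,\qquad\bar y=(y/\theta_\delta)_p.$$
The operators $\bar x,\bar y$ satisfy the braid relation, and they preserve $U$ by Lemma \ref{block}. Let $\pi_\xi$ be the projection of $A$ onto the $\xi$-eigenspace of $\bar x$. The numbers
$$\mu_\xi=\Tr\big(\pi_\xi L(e_\delta)\big)=\frac1D\sum_{\vartheta_Y=\xi}d_Yd_{P_Y}$$
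form a probability distribution. Since $\sigma_a\delta=\delta$, Proposition \ref{galois} gives
\begin{equation}\label{squares}
\vartheta_{\sigma_a\lambda}=\vartheta_\lambda^{a^2},\qquad h_a\pi_\xi h_a^{-1}=\pi_{\xi^{a^2}},\qquad\mu_{\xi^{a^2}}=\mu_\xi.
\end{equation}
Since $L(e_\delta)$ has rank one, we also have
\begin{equation}\label{gauss}
\Tr\big(\bar xL(e_\delta)\bar x^{-1}L(e_\delta)\big)=\Big|\sum_\xi\mu_\xi\xi\Big|^2.
\end{equation}

\emph{In the next three lemmas $\C$ is integral and $p$ divides $D$ exactly once.} We put $B'=B\setminus\{\delta\}$ and $r=|B'|$.

\begin{lemma}\label{orbit}
Every character in $B$ is regular. The set $B'$ is a single orbit of the group $\{\sigma_a:a\equiv1\bmod N_{p'}\}\cong(\Zz/N_p)^\times$.
\end{lemma}

\begin{proof}
Let $\Lambda=(K\otimes\Zz_p)e_B$, a local ring with residue field $\Ff_p$. We have $pe_\delta\in\Lambda$, but $e_\delta\notin\Lambda$ by Lemma \ref{cauchy}. So some projective object $Q$ has $p\nmid d_Q$. Then $Qe_B$ is a unit of $\Lambda$. Hence all characters in $B$ are regular, and $\Lambda$ is reduced.

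The Grothendieck group of projective objects is isomorphic to $\Hom(K,\Zz)$ as a $K$-module, and it maps onto $I$. So $\Hom(\Lambda,\Zz_p)$ maps onto $\Lambda$. The ranks are equal, hence $\Lambda\cong\Hom(\Lambda,\Zz_p)$.

Let $\Lambda'=\Lambda/\Zz_p\,pe_\delta$. This is a nonzero reduced local order whose set of characters is $B'$. Let $J\subset\Lambda$ be the kernel of $\delta$. It is the annihilator of $pe_\delta$, so $J\cong\Hom(\Lambda',\Zz_p)$ and $\End_{\Lambda'}(J)=\Lambda'$. On the other hand the maximal ideal of $\Lambda$ is $\Zz_p\,pe_\delta\oplus J$, so $J$ is isomorphic to the maximal ideal of $\Lambda'$.

A reduced order that equals the endomorphism ring of its radical is integrally closed. So $\Lambda'$ is the ring of integers of a finite extension of $\Qq_p$. This extension is totally ramified, since the residue field is $\Ff_p$. The inertia group therefore permutes its embeddings transitively.
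\end{proof}

\begin{lemma}\label{mass}
The space $\pi_1U$ is a line, and $\mu_1=1/p$. Moreover $N_p=p$ if $p$ is odd, and $N_p=4$ if $p=2$.
\end{lemma}

\begin{proof}
Choose $\lambda\in B'$ and put $\zeta=\vartheta_\lambda$. The operator $\bar y$ fixes $e_\delta$. By Lemma \ref{orbit} and \eqref{squares}, it acts on the other idempotents of $U$ by the numbers $\zeta^{a^2}$. By the braid relation, $\bar x$ and $\bar y$ are conjugate on $U$. Since $R\in U$, every $\vartheta_Y$ is an eigenvalue of $\bar x$ on $U$. So $\zeta$ has order $N_p$, and $N_p>1$ by Lemma \ref{cauchy}. In particular $\pi_1U$ is a line and $0<\mu_1<1$.

From $\bar x\bar y\bar x^{-1}=\bar y^{-1}\bar x\bar y$ we get $\bar xL(e_\delta)\bar x^{-1}=\bar y^{-1}\pi_1\bar y$ on $U$. So the left side of \eqref{gauss} equals $\mu_1$. Let $\eta$ be the mean of $\zeta^{a^2}$ over $a\in(\Zz/N_p)^\times$. Then $\mu_1=|\mu_1+(1-\mu_1)\eta|^2$, which simplifies to
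$$\mu_1|1-\eta|^2=|\eta|^2.$$
In particular $\eta\ne0$. This excludes $p^2\mid N_p$ for odd $p$, and $16\mid N_p$ for $p=2$.

For odd $p$ let $G=\sum_{a\in\Ff_p}\zeta^{a^2}$, so that $G\overline G=p$. Then $\eta=(G-1)/(p-1)$ and $1-\eta=G\overline\eta$. Hence $\mu_1=1/p$.

For $p=2$ we have $\eta=\zeta$. According as $N_2=2,4,8$, the number $\mu_1$ is $1/4$, $1/2$, or irrational. Only the second case is possible, because $D\mu_1$ is an integer.
\end{proof}

So far the twists have been measured relative to $\St$. The next lemma passes from $\St$ to the unit object.

\begin{lemma}\label{unit}
Let $\xi=\vartheta_\one$. Then $\pi_\xi U=\Cc e_B$ and $\mu_\xi=1/p$.
\end{lemma}

\begin{proof}
By Lemma \ref{block}, $e_B=L(e_B)\one$ lies in $\pi_\xi U$. If $\xi=1$, the claim follows from Lemma \ref{mass}. Assume $\xi\ne1$.

The element $S=\pi_1R=\sum_{\vartheta_Y=1}d_YP_Y$ spans $\pi_1U$. It is the class of a self-dual object of dimension $D/p$. For $\lambda\in B$ put $\omega_\lambda=p\lambda(S)/D$. This number is real, all its Galois conjugates have absolute value at most $1$, and $(D/p)\omega_\lambda$ is an algebraic integer.

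We have $\delta(\pi_1R_\lambda)=\lambda(S^*)=\lambda(S)$. Therefore
\begin{equation}\label{proj}
\pi_1e_\lambda=\frac{\omega_\lambda}{f_\lambda}S,\qquad \Tr\big(\pi_1L(e_\lambda)\big)=\frac{D\omega_\lambda^2}{pf_\lambda}.
\end{equation}
Conjugation by the $h_a$ shows that this trace is constant on $B'$. It equals $1/p$ for $\lambda=\delta$, and its sum over $B$ is $\dim\pi_1U=1$. Hence
$$D\omega_\lambda^2/f_\lambda=\kappa:=(p-1)/r,\qquad\lambda\in B'.$$
By Lemma \ref{dnumber}, the quotients $\omega_\lambda/\omega_{\lambda'}$ with $\lambda,\lambda'\in B'$ are algebraic units. Since $\xi\neq1$ we have $\pi_1e_B=0$, and \eqref{proj} turns this into
\begin{equation}\label{sum}
1+\kappa\sum_{\lambda\in B'}\omega_\lambda^{-1}=0.
\end{equation}
So $\omega_\lambda/\kappa$ is an algebraic integer for $\lambda\in B'$.

By Lemmas \ref{orbit} and \ref{mass}, $r$ divides $p-1$ if $p$ is odd, and $r\le2$ if $p=2$. So $p\kappa\in\Zz$, and $p\omega_\lambda$ is an algebraic integer. As $D/p$ is prime to $p$, the number $\omega_\lambda$ is itself an algebraic integer. Kronecker's theorem gives $\omega_\lambda=\pm1$, with the same sign on the whole orbit $B'$.

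Now \eqref{sum} reads $1\pm(p-1)=0$, so $p=2$. Also $1/r=\kappa=D/f_\lambda\ge1$, so $r=1$. Thus $U$ has dimension $2$, both eigenspaces of $\bar x$ in $U$ are lines, and $\mu_\xi=1-\mu_1=1/2$.
\end{proof}

\begin{theorem}\label{split}
Let $\C$ be an integral modular category and let $p$ be a prime that divides $\FPdim\C$ exactly once. Then $\C\cong\B\boxtimes\D$, where $\B$ is a pointed modular fusion category of dimension $p$ and $\D$ is modular.
\end{theorem}

\begin{proof}
Let $\D$ be the sum of the blocks of $\C$ whose simple objects have twist of order prime to $p$. It is closed under duality.

For a simple object $Y$, the vector $Ye_B$ is nonzero and lies in $\pi_{\vartheta_Y}U$. By Lemma \ref{unit}, $Y\in\D$ if and only if $Ye_B\in\Cc e_B$. Since $U$ is reduced, this means that $\lambda(Y)=d_Y$ for all $\lambda\in B$. Because $|\lambda(Z)|\le d_Z$ for all $Z$, this condition passes to the composition factors of tensor products. So $\D$ is a tensor subcategory. It contains the projective covers of its simple objects, so $\FPdim\D=D/p$ by Lemma \ref{unit}.

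Put $\B=\D'$. It has dimension $p$, which is prime to $\FPdim\D$. Hence $\B\cap\D=\vect$, and $\C\cong\B\boxtimes\D$ with both factors modular. The object $P_\one$ is the product of the projective covers of the two unit objects, and it lies in $\D$. So the unit of $\B$ is projective. Thus $\B$ is an integral fusion category of prime dimension, and it is pointed by \cite[Corollary 8.30]{ENO}.
\end{proof}

\begin{theorem}\label{asf}
Let $\C$ be a modular category of ASF dimension $dq^n$. If $q$ is odd, then $\C$ is integral. If $\C$ is integral, then $\C\cong\B\boxtimes\D$, where $\B$ is a pointed modular fusion category of dimension $d$ and $\D$ is a modular category of dimension $q^n$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{integral}. For the second, apply Theorem \ref{split} to each prime factor of $d$ in turn.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{split} can be dropped, even for fusion categories. For odd $p$, the metaplectic category $SO(p)_2$ has dimension $4p$ and only two invertible objects. The Drinfeld center of $\Rep S_3$ is integral of dimension $36$ and has no nontrivial pointed factor.
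\end{remark}

\section{Classification in dimension $dq^n$ with $n\le3$}\label{small}

We keep the notation $\vartheta,\bar x,\bar y,\pi_\xi,\mu_\xi$ of Section \ref{factors}, now for $p=q$, and we write $\mathfrak q$ for the chosen prime above $q$. For a character $\lambda$ put $D_\lambda=\sum_{\lambda_Y=\lambda}d_Yd_{P_Y}$. By \eqref{conj},
\begin{equation}\label{weights}
D_\lambda/D=\Tr\big(M(e_\lambda)L(e_\delta)\big)=\Tr\big(L(e_\lambda)M(e_\delta)\big).
\end{equation}

\begin{lemma}\label{power}
Let $\C$ be integral and not semisimple, with $D=q^n$. Then $N$ is a power of $q$, and $\dim X\equiv d_X\pmod{\mathfrak q}$ for all $X$. Moreover $q$ divides every $d_{P_Y}$, $q^2$ divides every $D_\lambda$, and $n\ge3$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{cauchy}. So $U$ is stable under $x$ and $y$, and $U=wU=M(e_B)A$. Since $R\in U$, every $\lambda_Y$ belongs to $B$. In particular $\dim\equiv\delta$, and therefore $q\mid d_{P_Y}$.

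The element $M(e_\lambda)R$ lies in $I$, so it is killed by $\dim$. Hence the integer
$$D_\lambda=\sum_{\lambda_Y=\lambda}d_{P_Y}(d_Y-\dim Y)$$
has valuation greater than $1$. Since $\delta\ne\dim$, we get $D\ge2q^2$.
\end{proof}

\emph{Until Theorem \ref{list} we assume that $q$ is odd, $D=q^3$, and $\C$ is not semisimple.} By Lemma \ref{integral}, $\C$ is integral. We put $\zeta=\vartheta_\one$.

\begin{lemma}\label{twists}
We have $N=q$ and $d_\St=q$, and $\St$ is the only simple object with $\vartheta=1$. The other values of $\vartheta$ are the numbers $\zeta^{a^2}$, $a\in\Ff_q^\times$, and each has $\mu=2/q$.
\end{lemma}

\begin{proof}
By Lemma \ref{power}, the $q\mu_\xi$ are integers with sum $q$. We have $\mu_1>0$, and $\mu_1<1$ because $N>1$. By \eqref{squares}, a value of $\vartheta$ of order at least $q^2$ would give at least $q(q-1)/2\ge q$ values different from $1$. This is impossible, so $N=q$.

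Let $q\mu$ take the value $a_0$ at $1$, and the values $a_1\ge a_2$ on the two classes of primitive $q$th roots of unity under \eqref{squares}. Then $a_0+(a_1+a_2)(q-1)/2=q$. So $(a_0,a_1,a_2)$ is one of
$$(1,2,0),\qquad(1,1,1),\qquad\big(\tfrac{q+1}2,1,0\big).$$
Correspondingly $q\sum\mu_\xi\xi$ equals $G$, $0$ or $(q+G)/2$, where $G$ is a quadratic Gauss sum. By \eqref{conj}, $xL(e_\delta)x^{-1}=y^{-1}M(e_\delta)y$. So \eqref{gauss} and \eqref{weights} give
$$\Big|q\sum\mu_\xi\xi\Big|^2=d_\St^2/q.$$
This excludes the second case, and in the first case it gives all the claims.

In the third case rationality forces $q\equiv3\pmod4$, and then $q+1=(2d_\St/q)^2$. Hence $q=3$, $d_\St=3$, and $D_\lambda=9$ for every $\lambda$. Since $\Ext^1(\one,\one)=0$ \cite[Theorem 4.4.1]{EGNO}, the object $P_\one$ has a composition factor $X\ne\one$. Any such $X$ satisfies $d_{P_\one}+d_Xd_{P_X}\le9$ and $d_{P_X}\ge2d_X$. So $X$ is invertible and $d_{P_\one}=d_{P_X}=3$. Then $\dim P_\one$ is a sum of three signs, which contradicts $\dim P_\one=0$.
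\end{proof}

Consider the Weil representation of $\SL_2(\Ff_q)$ on functions on $\Ff_q$, in which the meridian twist multiplies the value at $b$ by $\zeta^{b^2}$. Let $W^+$ and $W^-$ be its even and odd parts. By the character table, the trivial representation and $W^\pm$ are the only irreducible representations in which all eigenvalues of this twist have the form $\zeta^{b^2}$, $b\in\Ff_q$. The eigenvalues on $W^\pm$ are simple, and $1$ occurs on $W^+$ but not on $W^-$. The element $-1$ acts on $W^+$ and $W^-$ by opposite signs.

\begin{lemma}\label{weil}
The operators $\bar x,\bar y$ define a representation of $\SL_2(\Ff_q)$, and $A\cong W^+\oplus(W^-)^m$ with $m\geq1$ and $W^+\subseteq V$. Moreover:

(i) The characters other than $\delta$ are the $(q-1)/2$ Galois conjugates of $\dim$, and they are distinguished by $\vartheta$.

(ii) If $Y\ne\St$ is simple, then $d_Y<q$ and $\dim Y\ne0$. If $Y$ is also self-dual, then $2q$ divides $d_{P_Y}$.
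\end{lemma}

\begin{proof}
For $q=3$, the braid relation together with $\bar x^3=1$ presents $\SL_2(\Ff_3)$. Let $q\ge5$. By Proposition \ref{galois}, $\langle\bar x,\bar y\rangle$ is a central extension of a quotient of $\SL_2(\Ff_q)$. It is perfect, because $\bar x$ has order $q$ and is conjugate to both $\bar y$ and $\bar x^4$. The universal central extension of $\mathrm{PSL}_2(\Ff_q)$ is $\SL_2(\Ff_q)$. So we again obtain a representation. It sends the two Dehn twists to $\bar x$ and $\bar y$, since lifts of order $q$ are unique.

The fixed space of $\bar x$ is spanned by $\St$, and $w\St$ is a multiple of $R$. So there is no trivial summand, and there is exactly one copy of $W^+$. It is spanned by the vectors $\pi_\xi R\in V$. Since $\one\notin V$, we have $m\ge1$. Each value $\zeta^{a^2}\neq1$ is taken by $\vartheta$ on exactly $m+1$ simple objects.

On $V$, the operator $w^2$ is a multiple of the duality, by Lemma \ref{jordan}. As $\St$ is self-dual, all self-dual elements of $V$ lie in $W^+$. So if $Y\neq\St$ is simple and self-dual, then
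\begin{equation}\label{cover}
P_Y=\frac{d_{P_Y}}{2q^2}\,\pi_{\vartheta_Y}R\quad\text{in }A.
\end{equation}
For $Y=\one$ this shows that all simple objects with $\vartheta=\zeta$ are composition factors of $P_\one$, so they have character $\dim$. Together with \eqref{squares} this proves (i).

By (i), a simple object $Y\ne\St$ is not projective. Since $m\ge1$, we get $2d_Y^2\le d_Yd_{P_Y}<2q^2$. So $d_Y<q$, and $\dim Y\neq0$ by Lemma \ref{power}. Finally \eqref{cover} gives $[P_Y:Y]=(d_{P_Y}/q)^2/2$, so the integer $d_{P_Y}/q$ is even.
\end{proof}

\begin{lemma}\label{two}
The only invertible object of $\C$ is $\one$. There is a self-dual simple object $Y$ with $d_Y=2$ and $\dim Y=\zeta^2+\zeta^{-2}$.
\end{lemma}

\begin{proof}
The algebra $A$ acts semisimply on $V$, and $M(e_\delta)$ is the projection onto $\Cc\,\St$. So \eqref{weights} and Lemma \ref{weil} give, for every object $X$,
\begin{equation}\label{zero}
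s(X):=[X\otimes\St:\St]=\frac1q\Big(d_X+\sum_{a\in\Ff_q^\times}\sigma_a(\dim X)\Big).
\end{equation}
For simple $X$, this is also the multiplicity of $P_X$ as a summand of $\St\otimes\St$.

Only $\delta$ is nonzero on $\St$, so $\St^2=q^2e_\delta=R/q$. Hence the component of $\St\otimes\St$ with $\vartheta=\zeta$ has dimension $2q$. It contains $P_\one$, so it equals $P_\one$ by Lemma \ref{weil}(ii).

Let $X\ne\one$ be simple with $\vartheta_X=\zeta$. We have just shown that $s(X)=0$. By \eqref{hopf} and Lemma \ref{weil}, all Galois conjugates of $\dim X$ are equal, so $\dim X\in\Zz$. Then \eqref{zero} gives $d_X=-(q-1)\dim X$, hence $d_X=q-1$. It follows that $d_{P_X}\ge2q$. Summing over the simple objects with $\vartheta=\zeta$ gives $2q^2\ge2q+2mq(q-1)$. So $m=1$, $V=W^+$ and $A/V\cong W^-$.

Let $u_b\in A/V$, $b\ne0$, be the odd function with values $\pm1$ at $\pm b$ and $0$ elsewhere. The element $w$ acts as a multiple of the Fourier transform with kernel $\zeta^{2ab}$. The character $\sigma_a\dim$ is a functional on $A/V$ which vanishes on all eigenlines of $\bar y$ except the one with eigenvalue $\zeta^{a^2}$. So its value on $u_b$ is $\zeta^{2ab}-\zeta^{-2ab}$, up to a nonzero factor independent of $b$. In particular these characters separate the elements of $A/V$.

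An invertible object has categorical dimension $\pm1$, so its class in $A/V$ is $\pm\one$. It therefore has $\vartheta=\zeta$, and it equals $\one$ because $q-1>1$.

Let $Y,Y'$ be the two simple objects with $\vartheta=\zeta^4$. Their classes are multiples of $u_2$, and $\one$ is a multiple of $u_1$. So there are constants $c,c'$ such that, for all $a$,
$$\sigma_a(\dim Y)=c(\zeta^{2a}+\zeta^{-2a}),\qquad\sigma_a(\dim Y')=c'(\zeta^{2a}+\zeta^{-2a}).$$
Thus $c$ and $c'$ are rational. They are nonzero integers, since $\zeta^2+\zeta^{-2}$ is a unit. They have opposite signs, since $\dim$ kills $\pi_{\zeta^4}R$. In particular $Y$ and $Y'$ are self-dual. Say $c>0$.

By \eqref{zero}, $d_Y-2c$ is a non-negative multiple of $q$, so $d_Y=2c$. Next,
$$0\le q\,s(Y\otimes Y')=2c\,d_{Y'}+cc'(2q-4),$$
so $d_{Y'}\ge q-2$. Finally $2q^2=d_Yd_{P_Y}+d_{Y'}d_{P_{Y'}}\ge2q(d_Y+d_{Y'})$. Hence $d_Y=2$ and $c=1$.
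\end{proof}

Let $\alpha$ be a primitive $q$th root of unity and $\epsilon=\alpha^2$. Let $\Rep SL_\epsilon(2)$ be the category of finite-dimensional type $1$ representations of Lusztig's quantum group, with the braiding determined by $\alpha$. We use two known results.

First, its tilting modules form the additive idempotent completion of the Temperley-Lieb category with loop value $-\epsilon-\epsilon^{-1}$. A linear monoidal functor from tilting modules to a tensor category that does not kill the Steinberg module extends to an exact tensor functor on $\Rep SL_\epsilon(2)$ \cite{O2}; see also \cite{GN}.

Second, the quantum Frobenius embeds $\Rep\SL_2(\Cc)$ in the M\"uger center of $\Rep SL_\epsilon(2)$, and the de-equivariantization is $\Rep\uq$ \cite{AG,DEN}.

\begin{proposition}\label{recognition}
There is a primitive $q$th root of unity $\epsilon$ such that $\C\cong\Rep\uq$ as braided categories.
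\end{proposition}

\begin{proof}
Let $Y$ be as in Lemma \ref{two}. We have $|\lambda(Y)|<2$ for $\lambda\ne\delta$, so $(Y/2)^k$ tends to $R/D$. Hence the tensor subcategory generated by $Y$ contains all simple objects. It then contains every $P_X$, which is a summand of $X\otimes\St\otimes\St$. So $Y$ generates $\C$.

Since $\dim Y\ne0$, we have $Y\otimes Y\cong\one\oplus Z$ with $d_Z=3$. As $Y$ is simple, $\one$ is neither a subobject nor a quotient of $Z$. There are no other invertible objects, so $Z$ is simple.

Choose a self-duality of $Y$, and let $E\in\End(Y\otimes Y)$ be evaluation followed by coevaluation. Then $\id$ and $E$ span $\End(Y\otimes Y)$. Write the braiding as $c_{Y,Y}=\alpha\id+\alpha'E$. Rotating this relation gives $c_{Y,Y}^{-1}=\alpha'\id+\alpha E$. So $\alpha'=\alpha^{-1}$, and the loop value is $-\alpha^2-\alpha^{-2}$. Thus $c_{Y,Y}$ acts by $\alpha$ on $Z$ and by $-\alpha^{-3}$ on $\one$. We obtain
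$$\alpha^2=\theta_Z\theta_Y^{-2},\qquad\theta_Y\dim Y=\alpha\dim Z-\alpha^{-3}.$$
The first equation gives $\alpha^q=\pm1$. Modulo $\mathfrak q$ the second then reads $2\equiv\pm2$, with the same sign. So $\alpha^q=1$. Also $\alpha\ne1$, since otherwise $Y$ would centralize itself and $\C$ would be symmetric. Put $\epsilon=\alpha^2$.

The object $Y$ now defines a braided monoidal functor $F$ from tilting modules to $\C$. Since $d_Y=2$, it sends a module of vector space dimension $k$ to an object of Frobenius-Perron dimension $k$. So it does not kill the Steinberg module, and it extends to an exact tensor functor $F:\Rep SL_\epsilon(2)\to\C$. This functor is braided, because every module is a quotient of a tilting module. It is surjective, because $Y$ generates $\C$.

Hence $F$ maps $\Rep\SL_2(\Cc)$ into $\C'=\vect$. This restriction is a symmetric fiber functor, so it is isomorphic to the forgetful functor. We get an algebra map $F(\mathcal O)\to\one$, where $\mathcal O$ is the algebra of functions on $\SL_2(\Cc)$. The functor $W\mapsto F(W)\otimes_{F(\mathcal O)}\one$ on finitely generated $\mathcal O$-modules is a braided tensor functor $\Rep\uq\to\C$ through which $F$ factors. It is surjective, and both categories have dimension $q^3$. So it is an equivalence \cite[Section 6.3]{EGNO}.
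\end{proof}

\begin{theorem}\label{list}
Let $\C$ be a modular category of ASF dimension $dq^n$, with $q$ odd and $n\le3$. Then one of the following holds:

(1) $\C$ is a pointed fusion category.

(2) $n=3$ and $\C\cong\B\boxtimes\Rep\uq$ as braided categories, where $\B$ is a pointed modular fusion category of dimension $d$ and $\epsilon$ is a primitive $q$th root of unity.
\end{theorem}

\begin{proof}
By Theorem \ref{asf} we may assume $d=1$. If $\C$ is semisimple, take its product with a pointed modular fusion category of dimension $q^{4-n}$. The product is pointed by \cite[Section 4]{DN}, hence so is $\C$. If $\C$ is not semisimple, then $n=3$ by Lemma \ref{power}, and Proposition \ref{recognition} applies.
\end{proof}

\begin{remark}
The list is explicit. As braided categories, pointed modular fusion categories correspond to non-degenerate quadratic forms on finite abelian groups, and in case (2) the group is $\Zz/d$. The $q-1$ categories $\Rep\uq$ are pairwise inequivalent as braided categories. Indeed, each has a unique simple object $Y$ of dimension $2$, and $\epsilon$ is the eigenvalue of $c_{Y,Y}^2$ on the summand of dimension $3$ in $Y\otimes Y$.
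\end{remark}

\end{document}
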